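\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\per}{\mathcal T}
\newcommand{\proj}{\mathcal P}
\newcommand{\projc}{\mathcal P_\perp}
\newcommand{\stress}{\mathbb S}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{Time-periodic solutions to the compressible Navier-Stokes equations in the whole space for large data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time-periodic weak solutions to the isentropic compressible Navier-Stokes equations in $\R^3$ with positive density at infinity are constructed. Volume forces of arbitrary size are admitted for every adiabatic exponent $\gamma>\frac32$, and mass forces of arbitrary size for $\gamma>3$. The solutions have finite energy relative to a time-independent field.
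\end{abstract}

\section{Introduction}

Building on \cite{Kyed16}, Eiter and Kyed \cite{EK} split the fundamental solution to the time-periodic Stokes and Oseen equations into a steady-state part and a purely periodic part, and they showed that only the former decays slowly in space. Below, we carry this splitting over to a compressible fluid and use it to construct time-periodic flows in $\R^3$ driven by large forces. Such flows have infinite energy in general. The splitting singles out a finite portion of the energy, and our main task is to estimate this portion without a smallness assumption.

Time-periodic compressible flows are known to exist in two settings. For small and smooth forces, they were found in bounded domains by Valli \cite{Valli}, in $\R^n$ with $n\geq5$ by Ma, Ukai and Yang \cite{MUY}, and in $\R^3$ by Kagei and Tsuda \cite{KT}, Tsuda \cite{Tsuda} and, with heat conduction, Deguchi \cite{Deguchi}. For large forces, weak solutions in a bounded domain go back to Feireisl, Matu\v s\r u-Ne\v casov\'a, Petzeltov\'a and Stra\v skraba \cite{FMPS}; see \cite{FeiICM} for the range $\gamma>\frac53$ and \cite{FMNP,AF,FGS,KMNT} for other models and boundary conditions. The large-data arguments rely on the finiteness of the total mass and energy and on Poincar\'e's inequality, none of which is available in $\R^3$. In unbounded domains there is a large-data theory of \emph{steady} flows for $\gamma>3$; see \cite[Chapter 6]{Lions} and \cite[Chapter 4]{NS}. For large time-periodic forces, existence in an unbounded domain with positive density at infinity has, to our knowledge, been open for every $\gamma$.

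We fix a period $\per>0$ and constants $\mu>0$, $\lambda\geq-\mu$, $a>0$, $\rho_\infty>0$, and we consider the system
\begin{equation}\label{CNS}
\left\{\begin{aligned}
&\partial_t\rho+\Div(\rho u)=0&&\text{in }\R\times\R^3,\\
&\partial_t(\rho u)+\Div(\rho u\otimes u)-\Div\stress(u)+\nabla p(\rho)=\rho f+g&&\text{in }\R\times\R^3,\\
&(\rho,u)(t+\per,x)=(\rho,u)(t,x),\qquad (\rho,u)\to(\rho_\infty,0)&&\text{as }|x|\to\infty.
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho\geq0$ and the velocity $u$. Pressure and viscous stress are given by
\[
p(\rho):=a\rho^\gamma,\qquad \stress(u):=\mu\nabla u+(\mu+\lambda)(\Div u)\,\mathbb I .
\]
The mass force $f$ and the volume force $g$ are $\per$-periodic in time. We fix $\alpha>\frac52$ and measure them in the norm $[f]:=\esssup_{t,x}(1+|x|)^\alpha|f(t,x)|$.

As in \cite{EK}, we regard \eqref{CNS} as a system on the group $G:=\T\times\R^3$, where $\T:=\R/\per\Z$ carries the normalized Haar measure. By a \emph{weak solution} we mean a pair with $0\le\rho\in C_w(\T;L^\gamma_{loc})$, $u\in L^2(\T;H^1_{loc})$ and $\rho|u|^2\in L^\infty(\T;L^1_{loc})$ that satisfies the first two equations in \eqref{CNS} and
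\begin{equation}\label{renorm}
\partial_tB(\rho)+\Div\big(B(\rho)u\big)+\big(\rho B'(\rho)-B(\rho)\big)\Div u=0
\end{equation}
in the sense of distributions on $G$, for all $B\in C^1[0,\infty)$ such that $B'$ has compact support. The steady-state part and the purely periodic part of a function $\psi$ on $G$ are
\[
\proj\psi:=\int_\T\psi\,\dd t,\qquad \projc\psi:=\psi-\proj\psi .
\]

The purely periodic fundamental solution in \cite{EK} is built from the multiplier
\[
\frac{1-\delta_\Z(k)}{|\xi|^2+i\frac{2\pi}{\per}k},\qquad (k,\xi)\in\Z\times\R^3,
\]
which stays bounded as $\xi\to0$. It is this feature, and not the pointwise bound on the kernel, that we use. For long waves the multiplier reduces to that of $\partial_t^{-1}\projc$, so the purely periodic part of a conserved quantity is controlled by the derivatives of its flux. The steady-state part, in contrast, has to be recovered by inverting the Laplacian, which costs integrability. We therefore remove the long-wave steady-state part $(r,U)$ of the flow, at a wavelength that depends on the solution, and estimate the energy of the rest. With
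\[
P(\rho):=\frac{p(\rho)}{\gamma-1},\qquad H(\rho|r):=P(\rho)-P(r)-P'(r)(\rho-r),
\]
the result is as follows.

\begin{thm}\label{Main}
Let $\gamma>\frac32$, $q_0:=\min\{\gamma,2\}$ and $[f],[g]<\infty$. If $\gamma\le3$, assume in addition that $[f]\le\eps_0$, where $\eps_0>0$ depends only on $[g]$ and the fixed constants. Then \eqref{CNS} has a weak solution with
\begin{align}
&u\in L^2(\T;L^6(\R^3)),\qquad\nabla u\in L^2(G),\qquad \rho-\rho_\infty\in L^\infty\big(\T;L^3(\R^3)+L^{q_0}(\R^3)\big),\label{M1}\\
&\projc u\in L^2(G),\qquad \projc\rho\in L^\infty\big(\T;L^2(\R^3)+L^{q_0}(\R^3)\big),\label{M2}\\
&\int_G\stress(u):\nabla u\le\int_G(\rho f+g)\cdot u .\label{M3}
\end{align}
Moreover, there are time-independent Lipschitz functions $r$ and $U$ with $|r-\rho_\infty|\le\frac12\rho_\infty$, $r-\rho_\infty\in L^3(\R^3)$ and $U\in L^6(\R^3)$ such that
\begin{equation}\label{M4}
\esssup_{t\in\T}\int_{\R^3}\Big(\frac12\rho|u-U|^2+H(\rho|r)\Big)\dd x<\infty .
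\end{equation}
\end{thm}

\begin{rem}
The size of $g$ and the period are never restricted, and $\gamma>\frac32$ is the range in which \cite{FNP} solves the initial-value problem. For $\gamma>3$, the range of the steady theory, the size of $f$ is not restricted either. The case of a large mass force with $\gamma\le3$ is not covered and remains open.
\end{rem}

\begin{rem}
The projection $\projc$ cannot be omitted in \eqref{M2}. Let $f$ and $g$ have compact support and suppose $u\in L^2(G)$. Then \eqref{M1} and \eqref{M4} give $\rho|u|^2\in L^1(G)$. Take a solenoidal field $\varphi\in C_0^\infty(\R^3)^3$ that equals a given constant vector near the origin, and test the momentum equation with $\varphi(x/R)$. The convective and viscous terms are $O(R^{-1/2})$, whence $\int_G(\rho f+g)=0$. A nonzero net force therefore implies $u\notin L^2(G)$. Kyed \cite{Kyed14} introduced an analogous solution class for incompressible flow, with finite energy imposed on $\projc u$ only.
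\end{rem}

\section{Preliminaries}

We write $B_R(x)$ for balls in $\R^3$ and put $B_R:=B_R(0)$. Our conventions are $(u\otimes v)_{ij}=u_iv_j$ and $(\nabla u)_{ij}=\partial_ju_i$. After rescaling $\rho,a,\mu,\lambda$ and $g$, we may and do assume $\rho_\infty=1$.

For $L\geq1$ let $Q:=(\R/L\Z)^3$, equipped with Lebesgue measure, and $G_L:=\T\times Q$. We abbreviate $\norm{\cdot}_q:=\norm{\cdot}_{L^q(Q)}$ and $L^sL^q:=L^s(\T;L^q)$. Integrals over $\T$ are normalized, whereas integrals over real intervals are not. The boundedness of $\partial_t^{-1}\projc$ will be used in the form
\begin{equation}\label{gap}
\norm{\projc\psi}_{L^\infty L^q}\le\per\,\norm{\partial_t\psi}_{L^1L^q}.
\end{equation}

The notation $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $a,\gamma,\mu,\lambda,\per,\alpha$ and the Lebesgue exponents involved. In particular, $C$ is independent of $L$, of the forces and of the solution.

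On $Q$, the operator $\Delta^{-1}$ acts on the mean-free part of a function. By scaling, $\nabla^2\Delta^{-1}$ is bounded on $L^q(Q)$, $1<q<\infty$, uniformly in $L$, and
\begin{equation}\label{Sob}
\norm{\psi}_6\lesssim\norm{\nabla\psi}_2+L^{-1}\norm{\psi}_2,\qquad \norm{\nabla\Delta^{-1}\psi}_6\lesssim\norm{\psi}_2,\qquad \norm{\nabla\Delta^{-1}\psi}_2\lesssim\norm{\psi}_{6/5}.
\end{equation}
Given a length $\ell\in[1,L]$, we separate long from short waves by means of
\[
\Pi:=\mathrm e^{\ell^2\Delta},\qquad J:=\Delta^{-1}(1-\Pi)=-\int_0^{\ell^2}\mathrm e^{s\Delta}\,\dd s .
\]
The usual bounds for the heat kernel, together with \eqref{Sob} and interpolation, yield
\begin{align}
\norm{\nabla^k\Pi\psi}_{q}&\lesssim\ell^{-k-3/s+3/q}\norm{\psi}_{s}&&(k=0,1,\ 1\le s\le q\le\infty),\label{heat}\\
\norm{\nabla^kJ\psi}_q&\lesssim\ell^{2-k}\norm{\psi}_q&&(k=0,1,2,\ 1<q<\infty),\label{J1}\\
\norm{\nabla J\psi}_q&\lesssim\ell^{3/q-1/2}\norm{\psi}_2&&(2\le q\le6).\label{J2}
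\end{align}
Estimate \eqref{heat} also holds for $\Pi^{1/2}=\mathrm e^{\ell^2\Delta/2}$.

We fix a smooth, concave, nondecreasing function $b$ with $b(z)=z$ on $[0,2]$ and $b(z)=3$ for $z\geq4$, and we put $T_j(z):=j\,b(z/j)$ for $j\in\mathbb N$. Let $z\geq0$, $r\in[\frac12,\frac32]$ and $\beta:=b(z)-r$. Distinguishing the cases $z\le2$ and $z>2$, one finds
\begin{equation}\label{equiv}
\begin{gathered}
\beta^2+z^\gamma1_{\{z>2\}}\lesssim H(z|r)\lesssim\big(p(z)-p(r)\big)\beta,\\
|p(z)-p(r)|\lesssim|\beta|+z^\gamma1_{\{z>2\}} .
\end{gathered}
\end{equation}

\section{Proof of the main theorem}

We solve the problem on $G_L$, derive estimates that are uniform in $L$, and let $L\to\infty$. The construction on $G_L$ uses the regularization from \cite{FNP}. Let $\kappa:=\gamma+\frac{6\gamma}{2\gamma-3}$, $p_\delta(z):=p(z)+\delta z^\kappa$ and $P_\delta(z):=P(z)+\frac{\delta}{\kappa-1}z^\kappa$. For $\eps,\delta\in[0,1]$ consider
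\begin{equation}\label{reg}
\left\{\begin{aligned}
&\partial_t\rho+\Div(\rho u)=\eps\Delta\rho,\\
&\partial_t(\rho u)+\Div(\rho u\otimes u)+\eps(\nabla\rho\cdot\nabla)u-\Div\stress(u)+\nabla p_\delta(\rho)=F .
\end{aligned}\right.
\end{equation}
If $\eps=0$, solutions are understood to satisfy \eqref{renorm}. We begin by recalling the compactness results of Lions and Feireisl. A bar denotes the weak limit of a nonlinear expression, and $\nu:=2\mu+\lambda$.

\begin{lem}\label{LF}
Let $O$ be a ball or the torus $Q$, and let $(\rho_n,u_n)$ solve \eqref{reg} in $\T\times O$ with parameters $\eps_n,\delta_n$ and forces $F_n$. Assume that $\rho_n^\gamma+\delta_n\rho_n^\kappa+\rho_n|u_n|^2$ is bounded in $L^\infty L^1$, $u_n$ in $L^2H^1$, and $F_n$ in $L^2L^{6/5}$. In each of the two cases below, a subsequence satisfies $\rho_n\to\rho$ in $C_w(\T;L^\gamma)$, $u_n\rightharpoonup u$ in $L^2H^1$, and $\rho_nu_n\to\rho u$, $\rho_nu_n\otimes u_n\to\rho u\otimes u$ in the sense of distributions. The limit satisfies the continuity equation and \eqref{renorm}.

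(a) Let $O=Q$, $\delta_n=\delta>0$, $0<\eps_n\to0$ and $\rho_n\in L^{\kappa+1}(G_L)$, and let $\sqrt{\eps_n}\,\nabla\rho_n$ be bounded in $L^2(G_L)$. Then $\rho_n$ is bounded in $L^{\kappa+1}(G_L)$, and
\begin{equation}\label{fluxa}
\lim_{n\to\infty}\int_{G_L}\big(p_\delta(\rho_n)-\nu\Div u_n\big)\rho_n=\int_{G_L}\big(\overline{p_\delta(\rho)}-\nu\Div u\big)\rho .
\end{equation}

(b) Let $\eps_n=0$ and $0\le\delta_n\to0$. Then $\rho_n^{\gamma+\theta}+\delta_n\rho_n^{\kappa+\theta}$ is bounded in $L^1_{loc}$ for some $\theta>0$. For $0\le\chi\in C_0^\infty(O)$ and all $j$,
\begin{equation}\label{fluxb}
\limsup_{n\to\infty}\int_{\T\times O}\chi\,|T_j(\rho_n)-T_j(\rho)|^{\gamma+1}\le\frac\nu a\int_{\T\times O}\chi\Big(\overline{T_j(\rho)\Div u}-\overline{T_j(\rho)}\Div u\Big),
\end{equation}
and the left-hand side is bounded independently of $j$.
\end{lem}

\begin{proof}
For (a) see \cite[Lemmas 3.1 and 3.2]{FNP}, and for (b) see \cite[Lemmas 4.1--4.4]{FNP} and \cite{Fei01}. A detailed account that includes external forces is given in \cite[Chapter 7]{NS}. These arguments localize, and they involve neither initial nor boundary values. They test the momentum equation with $\varphi_n=\chi\nabla\Delta^{-1}[\tilde\chi B(\rho_n)]$, where $\chi,\tilde\chi$ are cut-off functions and $B(z)$ is $z$, $z^\theta$ or $T_j(z)$. The force contributes only the term $\int F_n\cdot\varphi_n$. This term is bounded because $\varphi_n$ is uniformly bounded, and it converges in the proofs of \eqref{fluxa} and \eqref{fluxb} because $\varphi_n$ converges uniformly there.
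\end{proof}

For the initial-value problem, strong convergence of the densities is inherited from the data. As in \cite{FMPS}, periodicity takes over this role. In $\R^3$ a flux term remains, which we keep track of.

\begin{lem}\label{strong}
In case (b) of Lemma \ref{LF} let $\zeta:=\overline{\rho\log\rho}-\rho\log\rho\geq0$. Then, for all $j$ and $0\le\chi\in C_0^\infty(O)$,
\[
\limsup_{n\to\infty}\int_{\T\times O}\chi\,|T_j(\rho_n)-T_j(\rho)|^{\gamma+1}\le\frac\nu a\int_{\T\times O}\zeta\,u\cdot\nabla\chi .
\]
\end{lem}

\begin{proof}
Put $W_j(z):=z\int_1^zT_j(y)y^{-2}\,\dd y$. Then $zW_j'-W_j=T_j$, and $W_j$ equals $z\log z$ for $z\le2j$ and is affine for $z\geq4j$. By approximation, \eqref{renorm} holds with $B=W_j$ both for $(\rho_n,u_n)$ and for $(\rho,u)$. In particular, $W_j(\rho_n)$ converges in $C_w(\T;L^\gamma)$, and hence in $L^2H^{-1}_{loc}$. Testing both equations with the time-independent function $\chi$ and letting $n\to\infty$, we see that the integral on the right of \eqref{fluxb} equals
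\[
\int\big(\overline{W_j(\rho)}-W_j(\rho)\big)u\cdot\nabla\chi+\int\chi\big(T_j(\rho)-\overline{T_j(\rho)}\big)\Div u .
\]
As $j\to\infty$, we have $\overline{W_j(\rho)}-W_j(\rho)\to\zeta$ in $L^\infty L^{6/5}$ since $\gamma>\frac65$. Moreover, $T_j(\rho)-\overline{T_j(\rho)}$ tends to zero in $L^1$ and is bounded in $L^{\gamma+1}_{loc}$, so it tends to zero in $L^2_{loc}$. The left-hand side of \eqref{fluxb} is nondecreasing in $j$, and the claim follows.
\end{proof}

We can now solve the problem on $G_L$. A weak friction term controls the mean velocity, and the mass force is cut off at a level $K$ that will be chosen at the end. Instead of the total mass we prescribe the mean pressure, which will turn into the pressure at infinity.

\begin{lem}\label{torus}
Let $L\geq1$, $K>0$ and $f,g\in L^\infty(G_L)^3$. There is a weak solution $(\rho,u)$ on $G_L$ to \eqref{reg} with $\eps=\delta=0$ and
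\[
F=\vartheta\rho f+g-L^{-2}u,\qquad \vartheta:=\min\big\{1,\,K/\norm{\rho f}_{L^2L^{6/5}}\big\},
\]
such that $E(t):=\int_Q\big(\frac12\rho|u|^2+P(\rho)\big)\dd x$ is essentially bounded and
\begin{equation}\label{norm}
\int_{G_L}p(\rho)=p(1)L^3,\qquad E'+\int_Q\stress(u):\nabla u\le\int_QF\cdot u\quad\text{in }\mathcal D'(\T).
\end{equation}
\end{lem}

\begin{proof}
In this proof, constants may depend on $L,K,f,g$. Let $\eps,\delta>0$, and let $X_n$ be the space of vector-valued trigonometric polynomials on $Q$ of degree at most $n$.

For $v\in C(\T;X_n)$, the period map of $\partial_t\rho+\Div(\rho v)=\eps\Delta\rho$ is compact and strongly positive on $C(Q)$, and it preserves mass. By the Krein-Rutman theorem, the equation has a positive periodic solution, which is unique up to a factor. We fix the factor by $\int_{G_L}p_\delta(\rho)=p(1)L^3$. Jensen's inequality shows that the mass is at most $L^3$. With this $\rho$ and the corresponding $\vartheta$, consider the linear system of ordinary differential equations
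\begin{multline*}
\frac{\dd}{\dd t}\int_Q\big(\rho+\tfrac1n\big)u\cdot\varphi+\int_Q\Big(\big(\stress(u)-\rho u\otimes v\big):\nabla\varphi+\big(\eps(\nabla\rho\cdot\nabla)u+L^{-2}u\big)\cdot\varphi\Big)\\
=\int_Q\big(p_\delta(\rho)\Div\varphi+(\vartheta\rho f+g)\cdot\varphi\big)\qquad(\varphi\in X_n)
\end{multline*}
for $u\colon\T\to X_n$. For $\varphi=u$, the left-hand side becomes
\[
\frac{\dd}{\dd t}\int_Q\tfrac12\big(\rho+\tfrac1n\big)|u|^2+\int_Q\big(\stress(u):\nabla u+L^{-2}|u|^2\big).
\]
Thus the homogeneous system has no nontrivial periodic solution, and there is exactly one periodic solution $u=:\Phi(v)$. By this identity and parabolic regularity, $\Phi$ maps bounded subsets of $C(\T;X_n)$ to bounded subsets of $W^{1,\infty}(\T;X_n)$. Hence $\Phi$ is compact, and it is continuous by uniqueness.

If $v=s\Phi(v)$ with $0<s\le1$, then
\begin{multline}\label{galerkin}
\frac{\dd}{\dd t}\int_Q\Big(\tfrac12\big(\rho+\tfrac1n\big)|v|^2+sP_\delta(\rho)\Big)+\int_Q\Big(\stress(v):\nabla v+L^{-2}|v|^2+s\eps P_\delta''(\rho)|\nabla\rho|^2\Big)\\
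=s\int_Q(\vartheta\rho f+g)\cdot v .
\end{multline}
Since $\norm{\vartheta\rho f}_{L^2L^{6/5}}\le K$, integration over $\T$ bounds $v$ in $L^2H^1$. It also bounds the oscillation over a period of the energy in \eqref{galerkin}. The time mean of this energy is at most $C(n)$, by the normalization and the bound on the mass. So $v$ is bounded in $C(\T;X_n)$, and Schaefer's theorem provides a fixed point $u_n$, with density $\rho_n$. For this fixed point, the time mean of the energy is at most $C+C\sup_t\norm{\rho_n}_{3/2}$, which is sublinear in the supremum of the energy. The energy is therefore bounded uniformly in $t,n,\eps,\delta$. Testing the continuity equation with $\rho_n$ and with $\log\rho_n$, we further obtain
\begin{equation}\label{ident}
\eps\int_{G_L}|\nabla\rho_n|^2=-\frac12\int_{G_L}\rho_n^2\Div u_n\le C(\delta),\qquad\int_{G_L}\rho_n\Div u_n\le0 .
\end{equation}

Let $n\to\infty$. By \eqref{galerkin}, $\rho_n^{\kappa/2}$ is bounded in $L^\infty L^2\cap L^2H^1$, so $\rho_n$ is bounded in $L^{5\kappa/3}(G_L)$. The Aubin-Lions lemma yields $\rho_n\to\rho$ in $L^{\kappa+1}(G_L)$ along a subsequence. The limit satisfies the first identity in \eqref{ident} as well, whence $\nabla\rho_n\to\nabla\rho$ in $L^2(G_L)$. Every Fourier coefficient of $(\rho_n+\frac1n)u_n$ is bounded in $BV(\T)$. Also, $\rho_nu_n$ is bounded in $L^\infty L^{2\gamma/(\gamma+1)}$, and $L^{2\gamma/(\gamma+1)}$ embeds compactly into $H^{-1}$. Consequently $\rho_nu_n\to\rho u$ in $L^2H^{-1}$. We arrive at a solution $(\rho_\eps,u_\eps)$ to \eqref{reg} that satisfies \eqref{ident}.

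Next let $\eps\to0$ and apply Lemma \ref{LF}(a). The limit satisfies $\int_{G_L}\rho\Div u=0$, by \eqref{renorm} with $B(z)$ approximating $z\log z$. Hence \eqref{fluxa} and \eqref{ident} imply
\[
\delta\limsup_{\eps\to0}\int_{G_L}|\rho_\eps-\rho|^{\kappa+1}\le\limsup_{\eps\to0}\int_{G_L}\big(p_\delta(\rho_\eps)-p_\delta(\rho)\big)(\rho_\eps-\rho)\le0 .
\]
Finally let $\delta\to0$. Lemma \ref{strong} with $\chi=1$ gives strong convergence of the densities in $L^1(G_L)$. By Lemma \ref{LF}(b), $p_\delta(\rho_\delta)\to p(\rho)$ and $P_\delta(\rho_\delta)\to P(\rho)$ in $L^1(G_L)$.

In each of the three limits, the pressure and the internal energy converge in $L^1(G_L)$, the density converges in $L^2L^{6/5}$, and the kinetic energy converges in $\mathcal D'(\T)$. The normalization and the formula for $\vartheta$ are thus preserved, and \eqref{galerkin} turns into the inequality in \eqref{norm}.
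\end{proof}

For a solution from Lemma \ref{torus} we set
\[
D(t):=\norm{\nabla u}_2^2+\norm{u}_6^2+\norm{F}_{6/5}^2,\qquad A:=1+\int_\T D\,\dd t,\qquad E_*:=L^3+\esssup_\T E .
\]
By \eqref{norm} we have $E'\le D$, so $E$ oscillates by at most $\per A$. Its time mean is controlled by the normalization and H\"older's inequality, which leads to
\begin{equation}\label{crude}
E_*\lesssim L^3+A+A\,\esssup_\T\norm{\rho}_{3/2}.
\end{equation}
Since $\norm{\rho}_{3/2}\lesssim E_*^{2/3}$, it follows that $E_*\lesssim L^3+A^3$. The next lemma is the core of the paper. It removes the term $L^3$ from this bound by passing to the relative energy of \cite{FJN}, with a reference state made from the solution itself.

\begin{lem}\label{global}
There are smooth time-independent functions $r$ and $U$ on $Q$ with $|r-1|\le\frac12$ and
\begin{gather}
\norm{r-1}_3+\norm{U}_6^2\lesssim A,\qquad\norm{U}_\infty+\norm{\nabla U}_\infty+\norm{\nabla r}_\infty\lesssim1,\label{G1}\\
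\esssup_\T\int_Q\Big(\frac12\rho|u-U|^2+H(\rho|r)\Big)\dd x+\norm{u-U}_{L^2(G_L)}^2\lesssim A^3 .\label{G2}
\end{gather}
\end{lem}

\begin{proof}
A constant $\Lambda\geq1$ will be fixed in Step 1. If $L<\Lambda A$, then $r=1$ and $U=0$ will do, because $E_*\lesssim A^3$ and $\norm{u}_2\le L\norm{u}_6$. So let $L\geq\Lambda A$. We decompose
\[
\rho=1+\sigma+\rho_*,\qquad\sigma:=b(\rho)-1,\qquad\rho_*:=\rho-b(\rho),
\]
and put
\[
M:=\esssup_\T\int_Q\big(|\sigma|^3+\rho^\gamma1_{\{\rho>2\}}\big)\dd x,\qquad\ell:=\min\big\{L,\ \Lambda A+M^{1/3}\big\}.
\]
Then $\ell\geq\Lambda A$. Since $M\lesssim E_*\lesssim L^3$, we also have $M\lesssim\ell^3$. Hence, for almost every $t$,
\begin{equation}\label{size}
\norm{\sigma}_q\lesssim\ell^{3/q}\quad(3\le q\le\infty),\qquad\norm{\rho_*}_q\lesssim\ell^{3/q}\quad(1\le q\le\gamma).
\end{equation}
With the operators $\Pi$ and $J$ for this $\ell$, we define $r$ and $U$ by
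\[
p(r):=\Pi\proj p(\rho),\qquad U:=\Pi\proj u .
\]

\emph{Step 1: The long-wave steady-state part.} The momentum equation reads
\[
\partial_t(\rho u)+\nabla p(\rho)=\mathcal N:=-\Div(\rho u\otimes u)+\Div\stress(u)+F .
\]
Its steady-state part and the normalization in \eqref{norm} give
\begin{equation}\label{steady}
\nabla p(r)=\proj\Pi\mathcal N,\qquad p(r)-p(1)=\proj\Delta^{-1}\Div\Pi\mathcal N .
\end{equation}
By \eqref{size}, the pieces of the convective term satisfy
\begin{gather*}
\norm{b(\rho)u\otimes u}_3+\norm{\Div(u\otimes u)}_{3/2}\lesssim D,\\
\norm{\sigma u\otimes u}_2\lesssim\ell^{1/2}D,\qquad\norm{\rho_*u\otimes u}_1\lesssim\ell^2D .
\end{gather*}
Combining these bounds with \eqref{heat} and \eqref{Sob}, we obtain
\begin{align}
\norm{\Pi\mathcal N}_q&\lesssim\ell^{3/q-3/2}\big(\ell^{-1/2}D+D^{1/2}\big)&&(2\le q\le\infty),\label{N1}\\
\norm{\Delta^{-1}\Div\Pi\mathcal N}_q&\lesssim\ell^{3/q-1}\big(D+D^{1/2}\big)&&(3\le q\le\infty).\label{N2}
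\end{align}
For \eqref{N2} one first treats $q=3$ with $\Pi^{1/2}$ in place of $\Pi$, and then applies the second factor $\Pi^{1/2}$. None of the constants so far depends on $\Lambda$. By \eqref{steady} and \eqref{N2},
\[
\norm{p(r)-p(1)}_\infty\lesssim A/\ell\le1/\Lambda .
\]
We fix $\Lambda$ so large that this forces $|r-1|\le\frac12$. Using $A\le\ell$, we then have
\begin{equation}\label{rU}
\begin{gathered}
\norm{r-1}_3\lesssim A,\qquad\norm{U}_6\lesssim A^{1/2},\qquad\norm{U}_\infty\lesssim1,\\
\norm{\nabla r}_q+\norm{\nabla U}_q\lesssim\ell^{3/q-3/2}A^{1/2}\qquad(2\le q\le\infty).
\end{gathered}
\end{equation}
This contains \eqref{G1}.

\emph{Step 2: The time mean of the internal energy.} Put $\mathcal H:=\int_{G_L}H(\rho|r)$ and $\beta:=b(\rho)-r=\sigma-(r-1)$. Then $\norm{\beta}_q\lesssim\ell^{3/q}$ for $q\geq3$, and $\norm{\beta}_{L^2(G_L)}^2\lesssim\mathcal H$ by \eqref{equiv}. We have
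\[
p(\rho)-p(r)=(1-\Pi)p(\rho)+\Pi\projc p(\rho).
\]
Therefore \eqref{equiv} yields
\begin{equation}\label{split}
\mathcal H\lesssim\int_{G_L}\big(p(\rho)-p(r)\big)\,\Pi\projc\beta+\int_{G_L}p(\rho)\,(1-\Pi)\beta=:\mathcal H_1+\mathcal H_2 .
\end{equation}
Equation \eqref{renorm} with $B=b$ takes the form
\[
\partial_t\beta=-V,\qquad V:=\Div(\sigma u)+\omega\Div u,\qquad\omega:=1+\rho b'(\rho)-b(\rho),
\]
where $\omega$ is bounded. For $2\le q<6$, \eqref{size} gives $\norm{\sigma u}_q\lesssim\ell^{3/q-1/2}D^{1/2}$. From \eqref{heat}--\eqref{J2} we deduce
\begin{equation}\label{V}
\begin{gathered}
\norm{\Pi V}_2+\ell^{3/2}\norm{\Pi V}_\infty\lesssim D^{1/2},\qquad\norm{JV}_2\lesssim\ell^2D^{1/2},\\
\norm{\nabla JV}_q\lesssim\ell^{3/q-1/2}D^{1/2}\qquad(2\le q<6).
\end{gathered}
\end{equation}
By \eqref{gap}, the purely periodic long waves $\Pi\projc\beta$ are $\lesssim A^{1/2}$ in $L^\infty L^2$ and $\lesssim\ell^{-3/2}A^{1/2}$ in $L^\infty L^\infty$. In view of \eqref{equiv},
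\[
|\mathcal H_1|\lesssim A^{1/2}\big(\mathcal H^{1/2}+\ell^{-3/2}M\big)\lesssim A^{1/2}\mathcal H^{1/2}+A\ell^2 .
\]

For the short waves we test the momentum equation with $\varphi:=\nabla J\beta$. This gives
\begin{equation}\label{H2}
\mathcal H_2=\int_{G_L}\big(\stress(u):\nabla\varphi-F\cdot\varphi\big)-\int_{G_L}\rho u\otimes u:\nabla\varphi+\int_{G_L}\rho u\cdot\nabla JV .
\end{equation}
The choice of $\varphi$ is justified by mollification in $(t,x)$, since $\Div\varphi$ is bounded and the estimates below control all other terms. By \eqref{J1} and \eqref{J2}, the first integral is $\lesssim A^{1/2}\mathcal H^{1/2}$. In the other two we insert $\rho=1+\sigma+\rho_*$. Define $q_1\in[6,\infty)$ and $q_2\in[3,6)$ by $\frac1{q_1}=\frac23-\frac1{q_0}$ and $\frac1{q_2}=\frac56-\frac1{q_0}$; this is possible because $\gamma>\frac32$. After an integration by parts in the terms without $\sigma$ or $\rho_*$, we find for almost every $t$
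\begin{align*}
\Big|\int_Q\rho u\otimes u:\nabla\varphi\Big|&\lesssim\norm{\Div(u\otimes u)}_{3/2}\norm{\varphi}_3+\big(\norm{\sigma}_3\norm{\nabla\varphi}_3+\norm{\rho_*}_{q_0}\norm{\nabla\varphi}_{q_1}\big)\norm{u}_6^2,\\
\Big|\int_Q\rho u\cdot\nabla JV\Big|&\lesssim\norm{\Div u}_2\norm{JV}_2+\big(\norm{\sigma}_3\norm{\nabla JV}_2+\norm{\rho_*}_{q_0}\norm{\nabla JV}_{q_2}\big)\norm{u}_6 .
\end{align*}
We have $\norm{\varphi}_3\lesssim\ell^2$ and $\norm{\nabla\varphi}_q\lesssim\ell^{3/q}$ for $3\le q<\infty$. By \eqref{size} and \eqref{V}, each of the six terms is therefore $\lesssim\ell^2D$. Altogether $\mathcal H\lesssim A^{1/2}\mathcal H^{1/2}+A\ell^2$. Since $\mathcal H$ is finite, we conclude
\begin{equation}\label{Hbound}
\mathcal H\lesssim A\ell^2 .
\end{equation}

\emph{Step 3: The time mean of the kinetic energy.} We write
\[
w:=u-U=(1-\Pi)u-\Pi\projc(\sigma u+\rho_*u)+\Pi\projc(\rho u).
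\]
As $1-\Pi=\Div J\nabla$, we have $\norm{(1-\Pi)u}_2\lesssim\ell D^{1/2}$. Further,
\[
\norm{\Pi(\sigma u+\rho_*u)}_2\lesssim\norm{\sigma u}_2+\ell^{-1}\norm{\rho_*u}_{6/5}\lesssim\ell D^{1/2}.
\]
For the last term we use the purely periodic part of the momentum equation,
\[
\partial_t\Pi(\rho u)=\projc\Big(\Pi\mathcal N-\nabla\Pi\big(p(\rho)-p(r)\big)\Big).
\]
By \eqref{gap}, \eqref{N1}, \eqref{equiv} and \eqref{Hbound},
\[
\norm{\Pi\projc(\rho u)}_{L^\infty L^2}\lesssim A^{1/2}+\ell^{-1}\mathcal H^{1/2}+\ell^{-5/2}M\lesssim\ell^{1/2}.
\]
Thus $\norm{w}_{L^2(G_L)}^2\lesssim A\ell^2$. Since $\int_Q\rho_*|w|^2\lesssim\ell^2\norm{w}_6^2$, it follows that
\begin{equation}\label{wbound}
\norm{w}_{L^2(G_L)}^2+\int_{G_L}\rho|w|^2\lesssim A\ell^2 .
\end{equation}

\emph{Step 4: The oscillation in time.} Let $\mathcal E(t)$ denote the integral over $Q$ in \eqref{G2}. Up to an additive constant, $\mathcal E=E+Y$ with
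\[
Y:=\int_Q(\rho\phi-\rho u\cdot U),\qquad\phi:=\tfrac12|U|^2-P'(r).
\]
By \eqref{rU}, both $\norm{\nabla\phi}_q$ and $\norm{\nabla U}_q$ are $\lesssim\ell^{3/q-3/2}A^{1/2}$ for $q\geq2$. Testing the equations with $\phi$ and $U$, we obtain $Y'=c+Y_1+Y_2+Y_3$, where $c$ is independent of $t$ and
\begin{align*}
Y_1&:=\int_Q\big(w+\sigma u+\rho_*u\big)\cdot\nabla\phi,\\
Y_2&:=-\int_Q\big(w\otimes u+U\otimes w+(\sigma+\rho_*)u\otimes u\big):\nabla U,\\
Y_3&:=\int_Q\Big(\stress(u):\nabla U-F\cdot U-\big(p(\rho)-p(r)\big)\Div U\Big).
\end{align*}
H\"older's inequality, \eqref{size} and $A\le\ell$ yield
\begin{align*}
|Y_1|&\lesssim\big(\norm{w}_2+\ell D^{1/2}\big)\norm{\nabla\phi}_2+\ell^2D^{1/2}\norm{\nabla\phi}_6\lesssim A^{1/2}\big(\norm{w}_2+\ell D^{1/2}\big),\\
|Y_2|&\lesssim\Big(\norm{w}_2\big(D^{1/2}+A^{1/2}\big)+\ell D\Big)\norm{\nabla U}_3+\ell^2D\norm{\nabla U}_\infty\\
&\lesssim\norm{w}_2\big(D^{1/2}+A^{1/2}\big)+\ell D,\\
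|Y_3|&\lesssim A^{1/2}\big(D^{1/2}+\norm{\beta}_2+\ell^{-3/2}M\big).
\end{align*}
Together with \eqref{Hbound} and \eqref{wbound}, this shows $\norm{Y'-c}_{L^1(\T)}\lesssim A\ell^2$. The time mean of $Y'$ vanishes, so $|c|\lesssim A\ell^2$ as well. Hence $Y$, and with it $\mathcal E$, oscillates by at most a multiple of $A\ell^2$. Steps 2 and 3 bound the time mean of $\mathcal E$, and we arrive at
\begin{equation}\label{Ebound}
\esssup_\T\mathcal E\lesssim A\ell^2 .
\end{equation}

It remains to determine $\ell$. Since $|\sigma|^3\lesssim\beta^2+|r-1|^3$, we infer from \eqref{equiv}, \eqref{rU} and \eqref{Ebound} that
\[
M\lesssim A\ell^2+A^3\lesssim A\big(\Lambda A+M^{1/3}\big)^2 .
\]
As $M$ is finite, this gives $M\lesssim A^3$ and thus $\ell\lesssim A$. Now \eqref{G2} follows from \eqref{wbound} and \eqref{Ebound}.
\end{proof}

To bound $A$ in the presence of a large mass force, we need a local estimate of the density that is sublinear in $A$. Lemma \ref{global} by itself provides one only for $\gamma>6$. To reach $\gamma>3$, we descend from the length $A$ to the length $1$. At each length we test with a Newtonian potential, as is customary for steady flows \cite{Lions,PS}, but only during a time interval that is too short for the density to change much. The use of a maximal function to select these intervals is in the spirit of \cite{Vasseur}.

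\begin{lem}\label{local}
If $\gamma>3$, then
\[
\int_\T\ \sup_{x}\,\norm{\rho(t)}_{L^{6/5}(B_1(x))}^2\,\dd t\lesssim A^{3/\gamma}.
\]
\end{lem}

\begin{proof}
We extend all functions periodically to $\R\times\R^3$. Let $R$ be the largest power of $2$ not exceeding $\min\{A,L\}$. A ball of radius $3R$ meets a bounded number of period cells. We claim that
\begin{equation}\label{top}
\esssup_t\,\sup_x\,R^{-3}\int_{B_{3R}(x)}\rho^\gamma\lesssim(A/R)^{3/2}.
\end{equation}
If $A\le L$, this follows from \eqref{G2} and \eqref{equiv}. If $A>L$, we insert $\norm{\rho}_{3/2}\le L\norm{\rho}_3\lesssim LE_*^{1/3}$ into \eqref{crude} and obtain $E_*\lesssim L^3+A+(AL)^{3/2}$, which again implies \eqref{top}.

Fix a time $t_0$ at which
\[
m=m(t_0):=1+\sup_{\tau>0}\frac1{2\tau}\int_{t_0-\tau}^{t_0+\tau}D\,\dd t
\]
is finite, and note that $m\geq A\geq R$. For $h\in\{1,2,4,\dots,R\}$ put $\tau_h:=h^{3/2}m^{-1/2}$, $I_h:=(t_0-\tau_h,t_0+\tau_h)$ and
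\[
y_h:=\esssup_{t\in I_h}\,\sup_x\Big(h^{-3}\int_{B_h(x)}\rho^{\gamma/2}\Big)^{2/\gamma},\qquad\Sigma:=\sum_hh^{1/2}y_h<\infty .
\]
We shall show that
\begin{equation}\label{rec}
y_h^\gamma\lesssim m\,h^{-3/2}\big(m^{1/2}+\Sigma\big).
\end{equation}
For $h=R$ this is a consequence of \eqref{top}. Let $h\le R/2$. We estimate the integral over a ball centered at the origin; any other center is treated in the same way.

Take a radial function $0\le\eta\in C_0^\infty(B_3)$ with $\eta=1$ on $B_2$, and put $\eta_h:=h^{-3}\eta(\cdot/h)$. Let $\psi$ be the gradient of the Newtonian potential of $\eta_h-\eta_R$, so that $\Div\psi=\eta_h-\eta_R$. By Newton's theorem, $\psi$ vanishes outside $B_{3R}$, and $|\nabla^k\psi|\lesssim(h+|x|)^{-2-k}$ for $k=0,1$. Hence
\[
\norm{\nabla\psi}_{L^2(\R^3)}+\norm{\psi}_{L^6(\R^3)}\lesssim h^{-3/2},\qquad|\nabla^k\psi|\lesssim\sum_{2h\le l\le R}l^{-2-k}1_{B_{3l}},
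\]
where $l$ runs through powers of $2$. For almost every $t\in I_{2h}\subset I_l$ and $q\le\frac32$, we have $\norm{\rho}_{L^q(B_{3l})}\lesssim l^{3/q}y_l$. Taking $q=\frac32$ and $q=\frac65$, we obtain
\[
\int\rho|u|^2|\nabla\psi|\lesssim D\sum_{l\geq2h}l^{-1}y_l\le Dh^{-3/2}\Sigma,\qquad\int\rho|u||\psi|\lesssim D^{1/2}\Sigma .
\]
Now test the momentum equation with $\phi(t)\psi(x)$, where $\phi\in C_0^\infty(I_{2h};[0,1])$ equals $1$ on $I_h$ and $|\phi'|\lesssim\tau_h^{-1}$. The mean value of $D$ over $I_{2h}$ is at most $m$. Using \eqref{top} for the term containing $\eta_R$, we find
\begin{align*}
z_h:=\frac1{\tau_hh^3}\int_{I_h}\int_{B_{2h}}\rho^\gamma
&\lesssim(A/R)^{3/2}+m^{1/2}h^{-3/2}+mh^{-3/2}\Sigma+\tau_h^{-1}m^{1/2}\Sigma\\
&\lesssim m\,h^{-3/2}\big(m^{1/2}+\Sigma\big).
\end{align*}

To pass from this time average to a supremum, let $\chi\in C_0^\infty(B_{2h};[0,1])$ equal $1$ on $B_h$ with $|\nabla\chi|\lesssim h^{-1}$, and put $Z(t):=h^{-3}\int\chi\rho^{\gamma/2}$. Since $\rho^{\gamma/2}\in L^\infty L^2_{loc}$, truncation shows that \eqref{renorm} holds with $B(z)=z^{\gamma/2}$. Therefore
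\[
|Z'|\lesssim h^{-3}\int\rho^{\gamma/2}\big(|u||\nabla\chi|+\chi|\Div u|\big)\lesssim h^{-3}\Big(\int_{B_{2h}}\rho^\gamma\Big)^{1/2}D^{1/2}.
\]
By the Cauchy-Schwarz inequality and the choice of $\tau_h$,
\[
\int_{I_h}|Z'|\,\dd t\lesssim h^{-3/2}\tau_h\,m^{1/2}z_h^{1/2}=z_h^{1/2}.
\]
The mean value of $Z$ over $I_h$ is also $\lesssim z_h^{1/2}$. Thus $\esssup_{I_h}Z^2\lesssim z_h$, which proves \eqref{rec}.

Since $\gamma>3$, the sum of $h^{1/2-3/(2\gamma)}$ over $h\le R$ is $\lesssim R^{(\gamma-3)/(2\gamma)}\le m^{(\gamma-3)/(2\gamma)}$. So \eqref{rec} implies
\[
\Sigma\lesssim m^{(\gamma-1)/(2\gamma)}\big(m^{1/2}+\Sigma\big)^{1/\gamma},
\]
and hence $\Sigma\lesssim m^{1/2}$. With $h=1$ in \eqref{rec} we get $y_1^2\lesssim m^{3/\gamma}$. By the weak continuity of $\rho$, this yields
\[
\sup_x\,\norm{\rho(t_0)}^2_{L^{6/5}(B_1(x))}\lesssim m(t_0)^{3/\gamma}.
\]
Finally, the maximal operator is of weak type $(1,1)$ on $\T$ and $\frac3\gamma<1$. Kolmogorov's inequality therefore gives $\int_\T m^{3/\gamma}\,\dd t\lesssim A^{3/\gamma}$.
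\end{proof}

With these estimates at hand, we can remove the cut-off and pass to the whole space.

\begin{proof}[Proof of Theorem \ref{Main}]
We identify $Q$ with $(-\frac L2,\frac L2]^3$, restrict $f$ and $g$ to this cube, and denote the solution from Lemma \ref{torus} by $(\rho_L,u_L)$. Integrating the inequality in \eqref{norm} over $\T$ and using \eqref{Sob} and $\norm{L^{-2}u_L}_{6/5}\le L^{-1}\norm{u_L}_2$, we obtain
\begin{equation}\label{Abound}
A\lesssim1+[g]^2+\vartheta^2\norm{\rho_Lf}_{L^2L^{6/5}}^2 .
\end{equation}
Since $\frac65\alpha>3$, summation over unit cubes shows
\begin{equation}\label{fbound}
\norm{\rho_Lf}_{6/5}\lesssim[f]\,\sup_x\,\norm{\rho_L}_{L^{6/5}(B_1(x))}.
\end{equation}

If $\gamma>3$, then Lemma \ref{local} gives $A\lesssim1+[g]^2+[f]^2A^{3/\gamma}$. Thus $A$, and with it $\norm{\rho_Lf}_{L^2L^{6/5}}$, is bounded independently of $L$ and $K$. We choose $K$ larger than the latter bound, so that $\vartheta=1$.

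If $\gamma\le3$, we take $K=1$. Then $A\lesssim1+[g]^2$ by \eqref{Abound}. From \eqref{G2}, \eqref{equiv} and \eqref{fbound} we get $\norm{\rho_Lf}_{L^2L^{6/5}}\lesssim[f]A^{3/\gamma}$. If $\eps_0$ is small enough in terms of $[g]$, we again have $\vartheta=1$.

In both cases the bounds \eqref{G1} and \eqref{G2} for $(\rho_L,u_L,r_L,U_L)$ are uniform in $L$. Along a sequence $L\to\infty$, the functions $r_L$ and $U_L$ converge locally uniformly to functions $r$ and $U$ with the properties stated in the theorem. The hypotheses of Lemma \ref{LF}(b) hold on every ball, and a diagonal argument produces a limit $(\rho,u)$ on $G$ with $u\in L^2L^6$ and $\nabla u\in L^2(G)$.

Next we show that the densities converge strongly. Let $S(z|s):=z\log(z/s)-z+s\geq0$. For $s\in[\frac12,\frac32]$, \eqref{equiv} and $\gamma>\frac65$ imply $S(z|s)^{6/5}\lesssim H(z|s)$. Hence $S(\rho_L|r_L)$ is bounded in $L^\infty L^{6/5}$ by \eqref{G2}. Its weak limit equals $\zeta+S(\rho|r)$, so that
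\[
0\le\zeta\in L^\infty\big(\T;L^{6/5}(\R^3)\big),\qquad\text{and thus}\qquad\zeta u\in L^1(G).
\]
We apply Lemma \ref{strong} with $\chi(\cdot/R)$, where $\chi\geq0$ is a cut-off function equal to $1$ on $B_1$. The right-hand side is $O(R^{-1})$. Letting $R\to\infty$, we see that $T_j(\rho_L)\to T_j(\rho)$ in $L^1_{loc}(G)$ for every $j$. Together with the local $L^{\gamma+\theta}$ bound from Lemma \ref{LF}(b), this yields $\rho_L\to\rho$ in $L^\gamma_{loc}(G)$, and in $L^2L^{6/5}_{loc}$ as well. The friction term $L^{-2}u_L$ tends to zero locally. Therefore $(\rho,u)$ is a weak solution to \eqref{CNS}.

The integrand in \eqref{G2} is nonnegative and converges in the sense of distributions, which proves \eqref{M4}. Weak lower semicontinuity gives $u-U\in L^2(G)$. By \eqref{equiv} and \eqref{M4}, we have $b(\rho)-r\in L^\infty(L^2\cap L^\infty)$ and $\rho-b(\rho)\in L^\infty L^{q_0}$. Since $r-1\in L^3(\R^3)$ and $\projc$ annihilates $r$ and $U$, \eqref{M1} and \eqref{M2} follow.

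Finally, the norms $\norm{\rho_L(t)}_{L^{6/5}(B_1(x))}$ are bounded uniformly in $t,x,L$. The contribution of $\{|x|>R\}$ to $\int_{G_L}(\rho_Lf+g)\cdot u_L$ is thus $O(R^{5/2-\alpha})$, uniformly in $L$. Hence this integral converges to $\int_G(\rho f+g)\cdot u$, and \eqref{M3} follows from \eqref{norm} by lower semicontinuity.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AF} A.~Abbatiello and E.~Feireisl. On the motion of a compressible viscous fluid driven by time periodic inflow/outflow boundary conditions. arXiv:2101.07553.
\bibitem{Deguchi} N.~Deguchi. Stability analysis of time-periodic solutions to the Navier-Stokes-Fourier system in 3D whole space. arXiv:2601.00034.
\bibitem{EK} T.~Eiter and M.~Kyed. Estimates of time-periodic fundamental solutions to the linearized Navier-Stokes equations. \emph{J. Math. Fluid Mech.}, 20:517--529, 2018.
\bibitem{Fei01} E.~Feireisl. On compactness of solutions to the compressible isentropic Navier-Stokes equations when the density is not square integrable. \emph{Comment. Math. Univ. Carolin.}, 42:83--98, 2001.
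\bibitem{FeiICM} E.~Feireisl. The dynamical systems approach to the equations of a linearly viscous compressible barotropic fluid. arXiv:math/0304452.
\bibitem{FGS} E.~Feireisl, P.~Gwiazda, and A.~\'Swierczewska-Gwiazda. Time periodic motion of temperature driven compressible fluids. arXiv:2204.05374.
\bibitem{FJN} E.~Feireisl, B.~J. Jin, and A.~Novotn\'y. Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier-Stokes system. \emph{J. Math. Fluid Mech.}, 14:717--730, 2012.
\bibitem{FMPS} E.~Feireisl, \v S.~Matu\v s\r u-Ne\v casov\'a, H.~Petzeltov\'a, and I.~Stra\v skraba. On the motion of a viscous compressible fluid driven by a time-periodic external force. \emph{Arch. Ration. Mech. Anal.}, 149:69--96, 1999.
\bibitem{FMNP} E.~Feireisl, P.~B. Mucha, A.~Novotn\'y, and M.~Pokorn\'y. Time-periodic solutions to the full Navier-Stokes-Fourier system. \emph{Arch. Ration. Mech. Anal.}, 204:745--786, 2012.
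\bibitem{FNP} E.~Feireisl, A.~Novotn\'y, and H.~Petzeltov\'a. On the existence of globally defined weak solutions to the Navier-Stokes equations. \emph{J. Math. Fluid Mech.}, 3:358--392, 2001.
\bibitem{KT} Y.~Kagei and K.~Tsuda. Existence and stability of time periodic solution to the compressible Navier-Stokes equation for time periodic external force with symmetry. \emph{J. Differential Equations}, 258:399--444, 2015.
\bibitem{KMNT} O.~Kreml, V.~M\'acha, \v S.~Ne\v casov\'a, and S.~Trifunovi\'c. On time-periodic solutions to an interaction problem between compressible viscous fluids and viscoelastic beams. arXiv:2307.02687.
\bibitem{Kyed14} M.~Kyed. The existence and regularity of time-periodic solutions to the three-dimensional Navier-Stokes equations in the whole space. \emph{Nonlinearity}, 27:2909--2935, 2014.
\bibitem{Kyed16} M.~Kyed. A fundamental solution to the time-periodic Stokes equations. \emph{J. Math. Anal. Appl.}, 437:708--719, 2016.
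\bibitem{Lions} P.-L. Lions. \emph{Mathematical Topics in Fluid Mechanics. Vol. 2: Compressible Models}. Oxford University Press, 1998.
\bibitem{MUY} H.~Ma, S.~Ukai, and T.~Yang. Time periodic solutions of compressible Navier-Stokes equations. \emph{J. Differential Equations}, 248:2275--2293, 2010.
\bibitem{NS} A.~Novotn\'y and I.~Stra\v skraba. \emph{Introduction to the Mathematical Theory of Compressible Flow}. Oxford University Press, 2004.
\bibitem{PS} P.~Plotnikov and J.~Soko\l owski. \emph{Compressible Navier-Stokes Equations. Theory and Shape Optimization}. Birkh\"auser, 2012.
\bibitem{Tsuda} K.~Tsuda. On the existence and stability of time periodic solution to the compressible Navier-Stokes equation on the whole space. \emph{Arch. Ration. Mech. Anal.}, 219:637--678, 2016.
\bibitem{Valli} A.~Valli. Periodic and stationary solutions for compressible Navier-Stokes equations via a stability method. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, 10:607--647, 1983.
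\bibitem{Vasseur} A.~Vasseur. Higher derivatives estimate for the 3D Navier-Stokes equation. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 27:1189--1204, 2010.
\end{thebibliography}

\end{document}
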